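\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Global smooth solutions and incompressible limit for two-dimensional compressible non-Newtonian fluids with large bulk viscosity and large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study barotropic compressible fluids on the two-dimensional torus whose viscous stress is a nonlinear, possibly anisotropic, function of the strain rate. We show that \emph{every smooth initial datum with positive density} generates a unique global smooth solution once the bulk viscosity is large enough. The result covers non-degenerate power laws with any exponent $p\ge2$, Carreau laws with positive limiting viscosity, linear stresses with arbitrarily strong anisotropy, and any pressure law with $P'>0$. Shear-thinning power laws with $\frac43<p<2$ are covered for arbitrary velocities and densities of small oscillation. The solutions converge exponentially to rest. As the bulk viscosity tends to infinity they converge, up to an explicit initial layer, to the solution of the inhomogeneous incompressible system. The proof combines a hole-filling argument in time, a quantitative Meyers estimate, and a separation of two time scales.
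\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
The motion of a barotropic compressible non-Newtonian fluid on $\T=\mathbb R^2/\mathbb Z^2$ is governed by
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\dv S(Du)-\lambda\nabla\dv u+\nabla P(\rho)=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $Du=\sym\nabla u$ the strain rate, and the constant $\lambda\ge1$ the bulk viscosity. The pressure satisfies $P\in C^\infty(0,\infty)$ and $P'>0$. The stress $S=W'$ derives from a smooth potential $W$ on symmetric matrices, with $W(0)=0$ and $S(0)=0$. Write $A=W''$, and let $B^d$ be the traceless part of a matrix $B$. We assume that, for some $m>0$ and all symmetric $D$ and $B$,
\begin{equation}\label{W}
m\min\big\{(1+|D|)^{p-2},(1+|D^d|)^{p-2}\big\}|B^d|^2\le A(D)B:B\le m^{-1}(1+|D|)^{r-2}|B|^2,
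\end{equation}
where the exponents satisfy one of the conditions
\begin{equation}\label{cases}
\text{(I)}\quad 2\le p\le r<p+2,\qquad\qquad\text{(II)}\quad \tfrac43<p<2=r .
\end{equation}
The main examples, with $r=\max\{p,2\}$, are the power laws
\begin{equation}\label{power}
S(D)=\mu_0(\mu_1+|D^d|^2)^{\frac{p-2}2}D^d\quad\text{and}\quad S(D)=\mu_0(\mu_1+|D|^2)^{\frac{p-2}2}D,\qquad\mu_0,\mu_1>0.
\end{equation}
Case (I) with $p=r=2$ also contains the Carreau law $S(D)=\mu_\infty D+\mu_0(\mu_1+|D|^2)^{(n-1)/2}D$ with $\mu_\infty>0$ and $0\le n\le1$, and every anisotropic law $S(D)=A_0D$ with $A_0$ symmetric and positive definite.

Smooth solutions conserve the mass $\bar\rho=\int\rho_0$ and the momentum, and they satisfy
\begin{equation}\label{energy}
\ddt\int\Big(\frac12\rho|u|^2+H(\rho)\Big)+\int\big(S(Du):Du+\lambda(\dv u)^2\big)=0,\qquad H(\rho)=\rho\int_{\bar\rho}^\rho\frac{P(s)-P(\bar\rho)}{s^2}\dd s.
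\end{equation}

For the isotropic Newtonian stress the global theory is well developed. Matsumura and Nishida \cite{MN} constructed smooth solutions near equilibrium, and Hoff \cite{Hoff} treated small discontinuous data. Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} obtained weak solutions for large data. Large regular solutions in two dimensions were found by Vaigant and Kazhikhov \cite{VK} for a bulk viscosity growing with the density, and by Danchin and Mucha \cite{DM17,DM19,DM23} for a large constant bulk viscosity. For further results in the latter regime see Lei and Xiong \cite{LX}, and \cite{Full} for heat-conducting gases. Most of the large-data theory rests on one identity: the effective viscous flux solves a Poisson equation whose source is the divergence of the inertial force, and so it is smoother than $\nabla u$ and $P(\rho)$.

This identity fails when the stress is nonlinear or anisotropic, and much less is known. Mamontov \cite{Ma99,Ma00} obtained global weak solutions and regularity estimates for exponentially growing viscosity and linear pressure. Feireisl, Liao and M\'alek \cite{FLM} constructed weak solutions for a singular bulk stress that forces $\dv u$ to be bounded. For general convex potentials, Abbatiello, Feireisl and Novotn\'y \cite{AFN} introduced dissipative solutions, which satisfy the momentum equation up to a defect measure. Very recently Abbatiello and Feireisl \cite{AF} found dissipative solutions that stabilize exponentially. As they point out, for power laws with $p\ne2$ and pressure $a\rho^\gamma$, $\gamma>1$, even global weak solutions are not known to exist for large multi-dimensional data. Strong solutions exist for short times, by Kalousek, M\'acha and Ne\v casov\'a \cite{KMN} and Al Baba, Al Taki and Hussein \cite{AAH}, and there are global results in one dimension, such as \cite{FZ}. For linear anisotropic stresses, Bresch and Jabin \cite{BJ} constructed weak solutions when the anisotropy is small relative to the total viscosity. Bresch and Burtea \cite{BB} obtained Hoff-type solutions near equilibrium.

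In contrast, planar \emph{incompressible} flows of constant density, whose study for such stresses goes back to Ladyzhenskaya \cite{Lad}, are known to be regular for large data. Kaplick\'y, M\'alek and Star\'a \cite{KMS} proved this for periodic shear-thinning flows with $p>\frac43$, and Kaplick\'y \cite{Ka} for the Dirichlet problem with $2\le p<4$. The question considered here is whether the compressible system \eqref{sys} has global regular solutions for large data. We prove that it does when $\lambda$ is large. We also justify the limit $\lambda\to\infty$, which leads to
\begin{equation}\label{inc}
\begin{cases}
\varrho_t+v\cdot\nabla\varrho=0,\qquad \dv v=0,\\
\varrho(v_t+v\cdot\nabla v)-\dv S(Dv)+\nabla\pi=0,\\
(\varrho,v)|_{t=0}=(\rho_0,v_0),
\end{cases}
\end{equation}
with $v_0$ defined in \eqref{wdef} below.

\subsection{Main results}
Integrals without a domain are taken over $\T$. We write $\|\cdot\|_s$ for the norm of $L^s(\T)$, $\|\cdot\|=\|\cdot\|_2$, and $\langle g\rangle=\int g$. For a solution of \eqref{sys} we set
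\begin{equation}\label{not}
\dot u=u_t+u\cdot\nabla u,\qquad f=\rho\dot u,\qquad G=\lambda\dv u-P+\langle P\rangle,\qquad \omega(t)=\ln\frac{\max\rho(\cdot,t)}{\min\rho(\cdot,t)},
\end{equation}
where $P=P(\rho)$. Thus $\langle G\rangle=0$, and the momentum equation reads
\begin{equation}\label{mom}
\dv S(Du)+\nabla G=f.
\end{equation}
The initial data are assumed to satisfy, with an arbitrary $M\ge2$,
\begin{equation}\label{data}
\rho_0,u_0\in C^\infty(\T),\qquad\rho_0\ge M^{-1},\qquad\|\rho_0\|_{C^4}+\|u_0\|_{C^4}\le M,\qquad\int\rho_0u_0=0.
\end{equation}
The last condition can always be achieved by a Galilean transformation. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $M$, $W$ and $P$.

Our first theorem gives global existence and the large-time behavior.

\begin{theorem}\label{t1}
Assume \eqref{W} and \eqref{cases}. For every $M\ge2$ there are $\lambda_*\ge1$, $q\in(2,3]$ and $\delta>0$, depending only on $M$, $W$ and $P$, with the following property. Let $\lambda\ge\lambda_*$ and let $(\rho_0,u_0)$ satisfy \eqref{data}. In case {\rm(II)} only, assume also that $\omega(0)\le\delta$. Then \eqref{sys} has a unique solution $(\rho,u)\in C^\infty(\T\times[0,\infty))$ with $\rho>0$. For all $t\ge0$,
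\begin{gather}
\|\rho^{-1}(t)\|_\infty+\|\rho(t)\|_{W^{1,q}}+\|u(t)\|_{W^{2,q}}\le C,\qquad\|u(t)\|_{H^2}\le C(e^{-ct}+\lambda^{-1}),\label{unif}\\
\|\rho(t)-\bar\rho\|_\infty+\|u(t)\|_{W^{1,\infty}}\le Ce^{-ct/\lambda}.\label{decay}
\end{gather}
\end{theorem}

Since $\dv u_0$ need not vanish, an initial layer appears as $\lambda\to\infty$. Let $L=\dv(\rho_0^{-1}\nabla\,\cdot\,)$, acting on functions of mean zero, and put
\begin{equation}\label{wdef}
w^\lambda(t)=\rho_0^{-1}\nabla e^{\lambda tL}L^{-1}\dv u_0,\qquad v_0=u_0-\rho_0^{-1}\nabla L^{-1}\dv u_0 .
\end{equation}
Then $v_0$ is the orthogonal projection of $u_0$ onto divergence-free fields in $L^2(\rho_0\,\mathrm dx)$.

\begin{theorem}\label{t2}
Fix data as in Theorem \ref{t1}, and let $(\rho^\lambda,u^\lambda)$ be the corresponding solutions. Problem \eqref{inc} has a unique solution with $\inf\varrho>0$ and
\begin{equation}\label{class}
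\varrho\in L^\infty(0,\infty;W^{1,q}),\qquad v\in L^\infty(0,\infty;W^{2,q}),\qquad v_t\in L^2_{\rm loc}([0,\infty);H^1).
\end{equation}
For every $T<\infty$,
\begin{equation}\label{conv}
\lim_{\lambda\to\infty}\Big(\sup_{0\le t\le T}\|\rho^\lambda-\varrho\|_\infty+\sup_{t\ge0}\|u^\lambda-w^\lambda-v\|_{W^{1,\infty}}\Big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
In case {\rm(I)} there is no smallness, symmetry or preparedness condition on the data, and $S$ need not be close to a Newtonian law. To our knowledge, Theorem \ref{t1} is the first large-data global existence theorem for classical solutions of \eqref{sys} in more than one dimension, both for the power laws \eqref{power} with $p\neq2$ and for anisotropic stresses. It extends the local solutions of \cite{KMN} to all times, and it needs neither the defect measure of \cite{AFN,AF} nor the special constitutive laws of \cite{Ma99,FLM}.
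\end{remark}

\begin{remark}
The factor $1/\lambda$ in the rate \eqref{decay} cannot be improved. Indeed, \eqref{layer} and \eqref{divsmall} below give $|\omega(t)-\omega(0)|\le C(\lambda^{-1/2}+t/\lambda)$, so a nonconstant density needs a time of order $\lambda$ to relax.
\end{remark}

\begin{remark}
We do not treat moderate values of $\lambda$, degenerate laws such as $|D|^{p-2}D$, or large density oscillations in case {\rm(II)}. Unlike the Newtonian results in \cite{DM23,LX}, ours requires a positive and regular density, because the proof uses the decay of $\omega$ and a bound on $\nabla\rho$. The exponent $\frac43$ in case {\rm(II)} is the same as in \cite{KMS}.
\end{remark}

\subsection{Strategy of the proof}
As in Danchin and Mucha \cite{DM23}, we write $\dv u=\lambda^{-1}(G+P-\langle P\rangle)$ and look for estimates that are uniform in $\lambda$. Now, however,
\[
\Delta G=\dv f-\dv\dv S(Du),
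\]
so $G$ is no smoother than $\nabla u$. To bound the density we must therefore control $\nabla u$ in a H\"older space, and with it $\nabla\rho$, for all times. We argue by continuity, starting from the hypotheses $\|Du\|_\infty\le K$ and $\|\nabla\rho\|_q\le N$. The parameters are fixed in the order $K$, $N$, $\lambda$. There are two main difficulties.

The first is to improve the bound on $Du$. The ellipticity ratio $\Lambda$ of $A(Du)$ grows like a power of $K$, and elliptic estimates are available only in $L^q$ with $q-2\sim\Lambda^{-1}$. Combining such Meyers estimates with a bound for $u_t$ in $L^\infty_tL^q_x$, and tracking the dependence on $\Lambda$, is the approach of Ne\v cas and \v Sver\'ak \cite{NS}, Frehse and Seregin \cite{FS}, and \cite{KMS,Ka}. Here the bound on $u_t$ must also be independent of $\lambda$ and of $\nabla\rho$. We obtain it by testing the equation for $u_t$ with $u_t(t)-u_t(s)$. The result is the hole-filling inequality \eqref{hole}, a version in the time variable of Widman's argument \cite{Wi}. It shows that $u_t$ is H\"older continuous in time with values in $L^2$; for linear parabolic systems such a property was proved by other means in \cite{ABES}. In case (I) we arrive at $\|D^du\|_\infty^p\le CK^{r-2}\ln K$, which improves the hypothesis because $r<p+2$.

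The second difficulty is to improve the bound on $\nabla\rho$. The pressure damps $\nabla\rho$ only at the rate $\lambda^{-1}$, and the flow that it drives stretches $\nabla\rho$ at a rate of the same order, up to a logarithm. We show that, after a transient, the inertial force has size $\lambda^{-3/2}$ and is dominated by the damping (Lemma \ref{l2}). The remaining stretching rate is at most a multiple of $\lambda^{-1}\omega^{1/2}\ln(e+\|\nabla\rho\|_q)$. Since $\omega$ decays on the time scale $\lambda$, a logarithmic Gronwall argument gives a bound that does not depend on $N$ (Lemma \ref{l7}).

Section \ref{s2} contains the local theory, the elliptic estimates and the initial layer. The a priori estimates are proved in Section \ref{s3}. Sections \ref{s4} and \ref{s5} deduce the two theorems from them.

\section{Preliminaries}\label{s2}
\subsection{Auxiliary results and inequalities}
We need local existence with a continuation criterion. For isotropic laws, local strong solutions were constructed in \cite{KMN}, also by maximal regularity in Lagrangian coordinates.

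\begin{lemma}\label{local}
For smooth data with $\rho_0>0$, problem \eqref{sys} has a unique smooth solution with $\rho>0$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\sup_{t<T^*}\|u(t)\|_{W^{2,q}}=\infty$ for every $q\in(2,\infty)$.
\end{lemma}
\begin{proof}
We use the following result \cite[Sections 5.1 and 5.2]{PS}. Let $X_1$ be densely embedded in $X_0$, let $\mathcal O$ be open in $X_\gamma=(X_0,X_1)_{1-1/s,s}$, and let $(\mathcal A,\mathcal F):\mathcal O\to\mathcal L(X_1,X_0)\times X_0$ be smooth. Suppose that each $\mathcal A(Y)$ has maximal $L^s$-regularity on bounded intervals. Then $Y'+\mathcal A(Y)Y=\mathcal F(Y)$, $Y(0)\in\mathcal O$, has a unique maximal solution, locally in $W^{1,s}(X_0)\cap L^s(X_1)$. It depends smoothly on $Y(0)$. If its lifespan is finite, it has no limit in $\mathcal O$ at the final time.

Let $X=\mathrm{id}+\xi$ be the flow of $u$, $F=\nabla X$ and $\tilde u=u\circ X$. Then $\rho\circ X=\rho_0/\det F$, and \eqref{sys} is equivalent to
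\[
\xi_t=\tilde u,\qquad\rho_0\tilde u_t=\dv\Big[\Big(S(\sym(\nabla\tilde uF^{-1}))+\big(\lambda\tr(\nabla\tilde uF^{-1})-P(\rho_0/\det F)\big)I\Big)\operatorname{cof}F\Big].
\]
Take $Y=(\rho_0,\xi,\tilde u)$ with $\partial_t\rho_0=0$, and
\[
X_0=W^{1,q}\times W^{2,q}\times L^q,\qquad X_1=W^{1,q}\times W^{2,q}\times W^{2,q},\qquad 2/s+2/q<1 .
\]
Then $X_\gamma\subset C^0\times C^1\times C^1$, and we let $\mathcal O=\{\rho_0>0,\ \det F>0\}$. The last equation has the form $\tilde u_t=b_0\nabla^2\tilde u+b_1\nabla^2\xi+b_2\nabla\rho_0$, where the $b_i$ are smooth functions of $(\rho_0,\nabla\xi,\nabla\tilde u)$. By \eqref{W} and the identity $|(\sym(k\otimes e))^d|^2=\frac12|k|^2|e|^2$, the symbol of $-b_0\nabla^2$ is symmetric and positive definite. Its coefficients are continuous, so it has maximal regularity \cite{DHP}. The same then holds for the triangular operator $\mathcal A(Y)(\rho',\xi',u')=(0,-u',-b_0\nabla^2u')$, and the quoted result applies.

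The system commutes with translations, and translates of smooth data depend smoothly on the shift. Hence $Y$ is smooth in space, and by the equation also in time. In particular $T^*$ does not depend on $q$. The map $X$ is a local diffeomorphism of $\T$ homotopic to the identity, hence a diffeomorphism, so we may return to Eulerian variables.

Suppose that $T^*<\infty$ and that $u$ is bounded in $W^{2,q}$. From $F_t=(\nabla u\circ X)F$ we see that $F^{\pm1}$ are bounded in $L^\infty$ and $\nabla F$ in $L^q$. Thus $\xi_t=\tilde u$ is bounded in $W^{2,q}$ and $\tilde u_t$ in $L^q$. By interpolation $Y(t)$ has a limit in $\mathcal O$ as $t\to T^*$, a contradiction.
\end{proof}

We use the following facts without further comment: the identity $\|D^dy\|^2=\frac12\|\nabla y\|^2$, where $D^dy=(Dy)^d$; Korn's inequality $\|\nabla y\|_s\le C(s)\|Dy\|_s$ for $1<s<\infty$; and the inequalities
\[
\|g\|_s\le C\|g\|^{2/s}\|g\|_{H^1}^{1-2/s}\quad(2\le s\le4),\qquad\|y\|\le C\Big(\|\nabla y\|+\Big|\int\rho y\Big|\Big)\quad(c\le\rho\le C).
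\]
Since $\int\rho u=0$, the last one gives $\|u\|\le C\|\nabla u\|$. We also need the logarithmic inequalities of Brezis--Wainger \cite{BW} and Beale--Kato--Majda \cite{BKM}, in the following form.

\begin{lemma}\label{logs}
Let $2<q\le3$, $\alpha=1-2/q$ and $g\in W^{1,q}$. For $0<\ell\le\frac14$, with an absolute constant $C$,
\begin{equation}\label{BW}
\|g\|_\infty\le C|\ln\ell|^{1/2}\|g\|_{H^1}+C\alpha^{-1}\ell^\alpha\|\nabla g\|_q .
\end{equation}
Let $\mathcal T$ be a Fourier multiplier that is smooth and homogeneous of degree zero on $\mathbb R^2\setminus\{0\}$. If $\langle g\rangle=0$ and $\|g\|_\infty\le b$, then
\begin{equation}\label{BKM}
\|\mathcal Tg\|_\infty\le C(q,\mathcal T)\,b\ln\big(e+\|\nabla g\|_q/b\big).
\end{equation}
\end{lemma}
\begin{proof}
The normalized indicator of a disc of radius $\ell$ has $H^{-1}$ norm at most $C|\ln\ell|^{1/2}$. The means of $g$ over concentric discs of radii $2^{-j}\ell$ and $2^{-j-1}\ell$ differ by at most $C(2^{-j}\ell)^\alpha\|\nabla g\|_q$. Summing in $j$ gives \eqref{BW}. The $j$th Littlewood--Paley block of $\mathcal Tg$ is bounded by $C\min\{b,2^{-j\alpha}\|\nabla g\|_q\}$, and summing gives \eqref{BKM}.
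\end{proof}

The next lemma is a Meyers estimate \cite{Me} for the Stokes system; compare \cite{KMS}. We include the proof because we need the dependence on the ellipticity ratio.

\begin{lemma}\label{meyers}
Let $A(x)$ be a measurable field of symmetric linear maps on symmetric matrices, with $|B^d|^2\le AB:B\le\Gamma|B|^2$. There are absolute constants $c_0\in(0,1]$ and $C$ such that, for $2\le s\le2+c_0/\Gamma$, every solution $(y,\pi)\in W^{1,s}\times L^s$ of $\dv(ADy)+\nabla\pi=\dv F$ with $\langle\pi\rangle=0$ satisfies
\[
\|\nabla y\|_s+\|\pi\|_s\le C\Gamma^2(\|F\|_s+\|\dv y\|_s).
\]
\end{lemma}
\begin{proof}
Put $y_0=y-\nabla\Delta^{-1}\dv y$ and $F_0=F-A\nabla^2\Delta^{-1}\dv y$. Let $y_1$ solve the Stokes system $\dv Dy_1+\nabla\pi_1=\dv F_0$, $\dv y_1=0$. Then $\|Dy_1\|_s\le C\|F_0\|_s\le C\Gamma(\|F\|_s+\|\dv y\|_s)$.

Let $\Pi$ be the $L^2$-orthogonal projection of traceless symmetric fields onto $\{D\psi:\dv\psi=0\}$. It is a Calder\'on--Zygmund multiplier. By interpolation between $L^2$ and $L^4$, its norm on $L^s$ is at most $1+C(s-2)\le1+(2\Gamma)^{-1}$ if $c_0$ is small. Write $A^dB=(AB)^d$. Testing with divergence-free fields gives $\Pi(A^dDy_0)=Dy_1$, that is,
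\[
Dy_0=\Pi\big((I-\Gamma^{-1}A^d)Dy_0\big)+\Gamma^{-1}Dy_1 .
\]
On traceless matrices $I-\Gamma^{-1}A^d$ has norm at most $1-\Gamma^{-1}$. Hence $\|Dy_0\|_s\le2\|Dy_1\|_s$. Korn's inequality and the formula $\pi=\Delta^{-1}\dv\dv(F-ADy)$ finish the proof.
\end{proof}

\subsection{Uniform estimates for $\nabla^2u$ and $G$}
Given $K\ge2$, define
\[
\Lambda=K^{r-2},\quad\mu=1\quad\text{in case (I)},\qquad\qquad\Lambda=K^{2-p},\quad\mu=\Lambda^{-1}\quad\text{in case (II)}.
\]
For $|D|\le K$, assumption \eqref{W}, Taylor's formula and convexity give
\begin{equation}\label{ell}
c\mu|B^d|^2\le A(D)B:B\le C\mu\Lambda|B|^2,\qquad S(D):D\ge W(D)\ge c\mu|D^d|^2 .
\end{equation}
We introduce
\[
a(y,y')=\int\big(A(Du)Dy:Dy'+\lambda\dv y\dv y'\big),\qquad Q(y)=\mu\|\nabla y\|^2+\lambda\|\dv y\|^2,\qquad J=\sum_{k=1}^2a(\partial_ku,\partial_ku).
\]
The form $a$ depends on time, while $Q$ does not. If $\|Du\|_\infty\le K$, then
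\begin{equation}\label{aQ}
cQ(y)\le a(y,y)\le C\Lambda Q(y).
\end{equation}

\begin{lemma}\label{elliptic}
There is $\delta_0\in(0,1]$, depending only on $W$, with the following property. If a smooth solution satisfies $c\le\rho\le C$ and $\|Du\|_\infty\le K$ at some time, and $\lambda\ge C\Lambda^2$, then at that time
\begin{gather}
J\le2\int f\cdot\Delta u+C\lambda^{-1}\|\nabla\rho\|^2,\qquad\|\nabla^2u\|\le C\mu^{-1}\big(\|f\|+\lambda^{-1/2}\|\nabla\rho\|\big),\label{E1}\\
\|\nabla^2u\|_s+\|\nabla G\|_s\le C\Lambda^3\big(\|f\|_s+\lambda^{-1}\|\nabla\rho\|_s\big),\qquad2\le s\le2+\delta_0/\Lambda.\label{E2}
\end{gather}
\end{lemma}
\begin{proof}
Multiplying \eqref{mom} by $\Delta u$ gives $J=\int f\cdot\Delta u+\int\nabla P\cdot\nabla\dv u$. The last term is at most $\frac12J+\frac1{2\lambda}\|\nabla P\|^2$, and $J\ge c\mu\|\nabla^2u\|^2$. This proves \eqref{E1}. Next,
\[
\dv(A(Du)D\partial_ku)+\nabla\partial_kG=\partial_kf,\qquad\dv\partial_ku=\lambda^{-1}\partial_k(G+P).
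\]
Divide the first equation by $c\mu$ and apply Lemma \ref{meyers} with $\Gamma=C\Lambda$. We obtain
\[
\mu\|\nabla^2u\|_s+\|\nabla G\|_s\le C\Lambda^2\big(\|f\|_s+\lambda^{-1}\|\nabla G\|_s+\lambda^{-1}\|\nabla P\|_s\big).
\]
Absorbing $\nabla G$ and using $\Lambda^{-1}\le\mu\le1$ gives \eqref{E2}.
\end{proof}

\subsection{Uniform estimates in the initial layer}
The operator $L$ is self-adjoint and negative definite on functions of mean zero. By elliptic regularity, $\|(-L)^{5/2}\varphi\|$ is equivalent to $\|\varphi\|_{H^5}$. Hence $w=w^\lambda$ satisfies
\begin{equation}\label{w}
\rho_0w_t=\lambda\nabla\dv w,\qquad\|w\|_{H^4}+\lambda^{-1}\|w_t\|_{H^2}\le Ce^{-c\lambda t}.
\end{equation}

\begin{lemma}\label{llayer}
Assume \eqref{data} and put $U=u-w$. There is $t_0\in(0,1]$, depending only on $M$, $W$ and $P$, such that for every $\lambda\ge1$ we have $T^*>t_0$ and
\begin{equation}\label{layer}
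\sup_{0\le t\le t_0}\Big(\|\rho\|_{H^3}+\|u\|_{H^3}+\lambda^{\frac12}\|\dv U\|_{H^2}+\lambda^{\frac12}|\omega(t)-\omega(0)|\Big)+\int_0^{t_0}\|U_t\|_{H^2}^2\dd t\le C.
\end{equation}
In particular, there is $t_1\in[t_0/4,t_0/2]$ such that
\begin{equation}\label{start}
\|u_t(t_1)\|^2+\lambda\|\dv u(t_1)\|^2\le C .
\end{equation}
\end{lemma}
\begin{proof}
We have $U(0)=v_0$, $\dv v_0=0$ and
\begin{equation}\label{Ueq}
\rho U_t-\lambda\nabla\dv U=\dv S(Du)+g,\qquad g=-\nabla P-\rho u\cdot\nabla u-(\rho-\rho_0)w_t .
\end{equation}
Suppose that $(2M)^{-1}\le\rho\le2M$ and $\|\rho\|_{H^3}+\|u\|_{H^3}\le R$ on $[0,\tau]$, where $\tau\le1$. Put $Z=\int_0^\tau\|U\|_{H^4}^2\dd t$. The continuity equation gives $\|\rho_t\|_{H^2}\le C_R$, hence $\|\rho-\rho_0\|_{H^2}\le C_Rt$. By \eqref{w}, $\|g\|_{H^2}\le C_R(1+\lambda te^{-c\lambda t})\le C_R$. For $|\beta|\le3$, the chain rule gives
\begin{equation}\label{chain}
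\|\partial^\beta S(Du)-A(Du)\partial^\beta Du\|\le C_R\big(1+\|\nabla^2u\|_4\|\nabla^3u\|_4+\|\nabla^2u\|_6^3\big)\le C_R\big(1+\|U\|_{H^4}^{1/2}\big).
\end{equation}
Also $\|[\partial^\beta,\rho]U_t\|\le C_R\|U_t\|_{H^{|\beta|-1}}$ for $1\le|\beta|\le3$.

Apply $\partial^\beta$ with $|\beta|\le2$ to \eqref{Ueq} and multiply by $\partial^\beta U_t$. Then
\[
c\|\partial^\beta U_t\|^2+\lambda\ddt\|\partial^\beta\dv U\|^2\le C_R\big(1+\|U\|_{H^4}^2+\|U_t\|_{H^{|\beta|-1}}^2\big),
\]
where the last term is absent for $\beta=0$. Since $\dv U(0)=0$, induction on $|\beta|$ gives
\begin{equation}\label{Ut}
\int_0^\tau\|U_t\|_{H^2}^2\dd t+\lambda\sup_{[0,\tau]}\|\dv U\|_{H^2}^2\le C_R(\tau+Z).
\end{equation}
Next apply $\partial^\beta$ with $|\beta|\le3$ and multiply by $\partial^\beta U$. The term containing $\lambda$ has the good sign, and $|\int\partial^\beta g\cdot\partial^\beta U|\le C_R\|U\|_{H^4}$. By \eqref{W}, \eqref{chain} and Young's inequality,
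\[
\ddt\sum_{|\beta|\le3}\int\rho|\partial^\beta U|^2+c_R\|U\|_{H^4}^2\le C_R(1+\|U_t\|_{H^2}).
\]
By \eqref{Ut}, the integral of the right-hand side is at most $C_R\tau+C_R(\tau Z)^{1/2}$. Therefore
\[
\sup_{[0,\tau]}\|U\|_{H^3}^2+c_RZ\le C+C_R\tau,
\]
with $C$ independent of $R$. Moreover $\ddt\|\rho\|_{H^3}\le C\|u\|_{H^4}\|\rho\|_{H^3}$, so $\|\rho\|_{H^3}\le C\exp(C_R\tau^{1/2})$. Along a particle path, $\ln\rho$ changes by at most $C_R\tau$.

Choose $R$ large and then $t_0$ small. For $\tau\le t_0$ all the assumed bounds are strictly improved. By continuity and Lemma \ref{local}, they hold on $[0,t_0]$ and $T^*>t_0$. Finally, $|\omega(t)-\omega(0)|\le2\int_0^t\|\dv u\|_\infty\dd\tau\le C\lambda^{-1/2}$ by \eqref{w} and \eqref{Ut}. This proves \eqref{layer}, and \eqref{start} follows from \eqref{layer} and \eqref{w}.
\end{proof}

\section{A priori estimates}\label{s3}
In this section the data satisfy \eqref{data}, $t_0$ and $t_1$ are given by Lemma \ref{llayer}, and $t_0<T<T^*$. For $K\ge2$ we set
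\[
q=2+\delta_1/\Lambda,\qquad\alpha=1-2/q,
\]
where $\delta_1\in(0,\delta_0]$ depends only on $M$, $W$ and $P$ and is fixed in Lemma \ref{l4}. Our aim is the following statement.

\begin{proposition}\label{prop}
There are $K$, $N$, $\delta$ and $\lambda_*$, depending only on $M$, $W$ and $P$, with the following property. Let $\lambda\ge\lambda_*$, and in case {\rm(II)} let $\omega(0)\le\delta$. If
\begin{equation}\label{hyp}
\omega(t)\le\omega(0)+\lambda^{-1/4},\qquad\|Du(t)\|_\infty\le K,\qquad\|\nabla\rho(t)\|_q\le N\qquad\text{on }[0,T],
\end{equation}
then
\begin{equation}\label{imp}
\omega(t)\le\omega(0)+\tfrac12\lambda^{-1/4},\qquad\|Du(t)\|_\infty\le\tfrac12K,\qquad\|\nabla\rho(t)\|_q\le\tfrac12N\qquad\text{on }[0,T].
\end{equation}
\end{proposition}

We assume \eqref{hyp} in Lemmas \ref{l1}--\ref{l7}. Constants $C_K$ and $c_K$ may depend also on $K$, and constants $C_N$ on both $K$ and $N$. No constant depends on $\lambda$ or $T$. \emph{Each lemma is asserted for $\lambda$ above a threshold that depends on $K$ and $N$.} In particular we may use $C_N\lambda^{-\theta}\le1$ for any fixed $\theta>0$. We write
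\[
z=u_t,\qquad\eta=\|u\|_{H^2},\qquad I_t=[t,t+1]\cap[t_1,T].
\]

Since $|\ln(\rho/\bar\rho)|\le\omega$, we have $c\le\rho\le C$. Hence $\rho P'(\rho)\ge\kappa$ for some $\kappa>0$ depending only on $M$ and $P$. From $P_t=-u\cdot\nabla P-\rho P'\dv u$ and $\|u\|_\infty\le C\|\nabla u\|_4\le C\min\{K,\eta\}$ we get
\begin{equation}\label{Pt}
\|P_t\|\le C_N\min\{1,\eta\}.
\end{equation}
Differentiating the momentum equation in time and using $\rho_t=-\dv(\rho u)$, we find for every smooth $y$
\begin{equation}\label{zeq}
\int\rho(z_t+u\cdot\nabla z)\cdot y+a(z,y)=\int P_t\dv y-\mathcal R(y),\qquad\mathcal R(y)=\int\rho(z\cdot\nabla u)\cdot y+\int\rho u\cdot\nabla(\dot u\cdot y).
\end{equation}
The choice $y=z$ gives
\begin{equation}\label{zen}
\ddt\int\rho|z|^2+a(z,z)\le\lambda^{-1}\|P_t\|^2+2|\mathcal R(z)|.
\end{equation}

We begin with estimates that use only the lower bounds in \eqref{ell}.

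\begin{lemma}\label{l1}
For $t_1\le t\le T$,
\begin{equation}\label{basic}
\eta^2+\|z\|^2+\lambda\|\dv u\|^2+\int_{I_t}\|z\|_{H^1}^2\dd\tau\le C_Ke^{-c_Kt}+C_N\lambda^{-1}.
\end{equation}
In case {\rm(I)} the constants $C_K$ and $c_K$ in \eqref{basic} do not depend on $K$.
\end{lemma}
\begin{proof}
In this proof only, $C$ and $c$ may depend also on $\mu$. Recall that $\mu=1$ in case (I). By \eqref{energy} and \eqref{ell},
\begin{equation}\label{en}
\sup_{[0,T]}\|u\|^2+\int_0^T\|\nabla u\|^2\dd t\le C .
\end{equation}
Put
\[
E_0=\frac12\int\rho|u|^2,\qquad E_1=\int W(Du)+\frac1{2\lambda}\|G\|^2 .
\]
Then $E_0\le C\|\nabla u\|^2\le CE_1$. Since $|\lambda\dv u-G|\le C$, we also have $\lambda\|\dv u\|^2\le4E_1+C\lambda^{-1}$ and $\lambda^{-1}\|G\|^2\le2\lambda\|\dv u\|^2+C\lambda^{-1}$. Multiply the momentum equation by $u$ and use $\int P\dv u\le\frac\lambda2\|\dv u\|^2+C\lambda^{-1}$. This gives
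\begin{equation}\label{E0}
E_0'+\tfrac12E_1\le C\lambda^{-1}.
\end{equation}
Multiplying \eqref{mom} by $z$ and using $\lambda\dv z=G_t+P_t-\langle P_t\rangle$ gives
\begin{equation}\label{E1id}
E_1'+\int\rho|z|^2=-\int\rho(u\cdot\nabla u)\cdot z-\frac1\lambda\int GP_t .
\end{equation}
By \eqref{Pt}, the last term is at most $E_1+C_N\lambda^{-1}$. By \eqref{en}, $\|u\cdot\nabla u\|^2\le\|u\|_4^2\|\nabla u\|_4^2\le C\|\nabla u\|^2\|\nabla^2u\|$. Inserting this in \eqref{E1}, we obtain
\begin{equation}\label{H2}
\|\nabla^2u\|\le C(\|z\|+\|\nabla u\|^2)+C_N\lambda^{-1/2}.
\end{equation}
Hence $\|u\cdot\nabla u\|^2\le\varepsilon\|z\|^2+C(\varepsilon)\|\nabla u\|^4+C_N\lambda^{-1}$ for every $\varepsilon>0$. By \eqref{E0} and \eqref{E1id}, the function $\Phi=E_1+4E_0$ satisfies
\begin{equation}\label{Phi}
\Phi'+c(\Phi+\|z\|^2)\le C\|\nabla u\|^2\Phi+C_N\lambda^{-1}.
\end{equation}
Lemma \ref{llayer} gives $\Phi(t_1)\le C$. By \eqref{en} and Gronwall's inequality, $\Phi\le Ce^{-ct}+C_N\lambda^{-1}$. In particular $\|u\|_{H^1}\le C$.

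With this bound, H\"older's inequality gives
\begin{align*}
|\mathcal R(z)|&\le C\int\big(|\nabla u||z|^2+|u||z||\nabla z|+|u||\nabla u|^2|z|+|u|^2|\nabla^2u||z|+|u|^2|\nabla u||\nabla z|\big)\\
&\le C\|z\|^{1/2}\|z\|_{H^1}^{3/2}+C\|\nabla^2u\|\|z\|_{H^1}.
\end{align*}
From \eqref{zen} and \eqref{H2} it follows that
\[
\ddt\int\rho|z|^2+c\|z\|_{H^1}^2\le C(\|z\|^2+\Phi)+C_N\lambda^{-1}.
\]
Add a large multiple $C'$ of \eqref{Phi}. Then $\Psi=\int\rho|z|^2+C'\Phi$ satisfies
\[
\Psi'+c(\Psi+\|z\|_{H^1}^2)\le C\|\nabla u\|^2\Psi+C_N\lambda^{-1},
\]
and $\Psi(t_1)\le C$ by \eqref{start}. Gronwall's inequality, integration over $I_t$, and \eqref{H2} give \eqref{basic}.
\end{proof}

The remainder in \eqref{basic} is too large to be absorbed by a damping of order $\lambda^{-1}$. The next lemma reduces it.

\begin{lemma}\label{l2}
For $t_1\le s\le t\le T$,
\begin{equation}\label{refined}
\eta(t)\le C_Ke^{-c_Kt}+C_N\lambda^{-1},\qquad\int_s^t\|f\|_q\dd\tau\le C_K+C_N\lambda^{-3/2}(t-s).
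\end{equation}
\end{lemma}
\begin{proof}
Let $\varepsilon\in(0,1)$ be small, depending only on $K$. By Lemma \ref{l1} there is $T_K\ge1$, independent of $N$, such that $\eta+\|z\|\le\varepsilon$ for $T_K\le t\le T$. Consider such times. Estimate \eqref{E2} in $L^2$ gives $\eta\le C_K(\|z\|+\eta^2)+C_N\lambda^{-1}$, and hence
\begin{equation}\label{eta}
\eta\le C_K\|z\|+C_N\lambda^{-1},\qquad\eta^2\le C_K\varepsilon\|z\|+C_N\lambda^{-2}.
\end{equation}
Since $\int f=0$, we have $|\int\rho z|\le C\eta^2$. Poincar\'e's inequality and \eqref{eta} then give $\|z\|_{H^1}\le C\|\nabla z\|+C_N\lambda^{-2}$. By \eqref{eta} and \eqref{Pt},
\begin{gather*}
|\mathcal R(z)|\le C\eta\|z\|_{H^1}^2+C\eta^3\|z\|_{H^1}\le C_K\varepsilon\|z\|_{H^1}^2+C_N\lambda^{-4},\\
\lambda^{-1}\|P_t\|^2\le C_N\lambda^{-1}\|z\|^2+C_N\lambda^{-3}.
\end{gather*}
For $\varepsilon$ small and $\lambda$ large, \eqref{zen} becomes $\ddt\int\rho|z|^2+c_K\|z\|_{H^1}^2\le C_N\lambda^{-3}$. Consequently
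\begin{equation}\label{zref}
\|z(t)\|^2+\int_{I_t}\|z\|_{H^1}^2\dd\tau\le C_Ke^{-c_Kt}+C_N\lambda^{-3},
\end{equation}
and \eqref{eta} gives the bound on $\eta$. For $t_1\le t\le T_K$ both bounds follow from Lemma \ref{l1} after enlarging $C_K$. Finally $\|f\|_q\le C(\|z\|_{H^1}+\eta^2)$. Summing over intervals of length one gives the second bound in \eqref{refined}.
\end{proof}

In case (II) we still need bounds with a controlled dependence on $K$. They come from the cancellation in the planar enstrophy balance, as in \cite{KMS}. This is the only place where $\delta$ is used.

\begin{lemma}\label{l3}
In case {\rm(II)} there is $\delta=\delta(K)>0$ such that, if $\omega(0)\le\delta$, then on $[t_1,T]$
\begin{equation}\label{thin}
\|\nabla u\|+\|z\|\le C,\qquad\eta\le C(\varepsilon)\Lambda^{1+\varepsilon}\quad\text{for every }\varepsilon\in(0,1].
\end{equation}
\end{lemma}
\begin{proof}
Put $\vartheta=\delta+\lambda^{-1/4}$. By \eqref{hyp}, Lemma \ref{l1} and \eqref{E2},
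\begin{equation}\label{crude}
\|\rho-\bar\rho\|_\infty+\|\dv u\|\le C_K\vartheta,\qquad\eta+\|z\|+\|G\|+\int_{I_t}\|z\|_{H^1}^2\dd\tau\le C_K .
\end{equation}
We take $\delta$ so small and $\lambda$ so large that each quantity $C_K\vartheta$ below is at most one. Let $s=4/(4-p)\in(\frac32,2)$. By the inequalities of Korn and H\"older and by \eqref{W},
\begin{equation}\label{weighted}
\|\nabla y\|_s^2\le C\big\|1+|Du|\big\|^{2-p}\int(1+|Du|)^{p-2}|Dy|^2\le C(1+\|\nabla u\|)^{2-p}a(y,y).
\end{equation}
The Cayley--Hamilton theorem gives $\sum_{i,j,k}\partial_ku^j\partial_ju^i\partial_ku^i=(|\nabla u|^2-\det\nabla u)\dv u$. Therefore
\[
\int\dot u\cdot\Delta u\le-\frac12\ddt\|\nabla u\|^2+C\|\dv u\|\|\nabla u\|_4^2 .
\]
Write $f=\bar\rho\dot u+(\rho-\bar\rho)\dot u$ in \eqref{E1} and use \eqref{crude}. We get
\[
\bar\rho\ddt\|\nabla u\|^2+J\le C_K\vartheta+C_N\lambda^{-1}\le2 .
\]
By \eqref{weighted} and the Sobolev--Poincar\'e inequality, $J\ge c(1+\|\nabla u\|)^{p-2}\|\nabla u\|_4^2$. This tends to infinity with $\|\nabla u\|$. Hence $\|\nabla u\|\le C$, and then
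\[
\int_{I_t}\|u\cdot\nabla u\|^2\dd\tau\le C\int_{I_t}J\dd\tau\le C.
\]
Since $r=2$, we have $E_1\le C\|\nabla u\|^2+C_K\lambda^{-1}\le C$. The last term of \eqref{E1id} is at most $C_N\lambda^{-1}$. So \eqref{E1id} gives $\int_{I_t}\|z\|^2\dd\tau\le C$.

Next,
\[
\mathcal R(z)=\int\rho(z\cdot\nabla u)\cdot z+\int(\rho-\bar\rho)u\cdot\nabla(\dot u\cdot z)-\bar\rho\int(\dv u)\,\dot u\cdot z .
\]
The embedding $W^{1,s}\subset L^4$ is compact. So, by \eqref{weighted}, the first integral is bounded by $C\|z\|_4^2\le\frac14a(z,z)+C\|z\|^2$. By \eqref{crude}, the other two are bounded by $C_K\vartheta(1+\|z\|_{H^1}^2)$. Thus \eqref{zen} gives $\ddt\int\rho|z|^2\le g$, with $g\ge0$ and $\int_{I_t}g\dd\tau\le C$. If $t\le t_1+1$, integrate from $t_1$ and use \eqref{start}. Otherwise integrate from a time in $[t-1,t]$ at which $\|z\|\le C$. In both cases $\|z(t)\|\le C$.

Finally, for $0<\theta\le\frac12$ we have $\|u\cdot\nabla u\|\le\|u\|_{2/\theta}\|\nabla u\|_{2/(1-\theta)}\le C(\theta)\eta^\theta$. By \eqref{E1}, $\eta\le C(\theta)\Lambda(1+\eta^\theta)$. Taking $\theta=\varepsilon/(1+\varepsilon)$ completes the proof.
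\end{proof}

From now on $\omega(0)\le\delta(K)$ is assumed in case (II). In both cases we then have
\begin{equation}\label{both}
\|z\|\le C,\qquad\eta\le C\Lambda^2\qquad\text{on }[t_1,T].
\end{equation}
So far, except in the second bound of \eqref{refined}, the exponent $q$ has entered only through $\|\nabla\rho\|\le N$. In particular, the constants in \eqref{both} do not depend on $\delta_1$. We now gain integrability for $z$ at a cost that is polynomial in $\Lambda$ and independent of $N$.

\begin{lemma}\label{l4}
If $\delta_1$ is small enough, depending only on $M$, $W$ and $P$, then for $t_0\le t\le T$
\begin{equation}\label{Lq}
\|f\|_q\le C\Lambda^8,\qquad\|\nabla^2u\|_q+\|\nabla G\|_q\le C\Lambda^{11}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta$ be either $0$ or $z(s)$ for a fixed $s\in[t_1,T]$. Take $y=z-\zeta$ in \eqref{zeq}:
\[
\frac12\ddt\int\rho|y|^2+a(z,z)=a(z,\zeta)-\int\rho(u\cdot\nabla\zeta)\cdot y+\int P_t\dv y-\mathcal R(y).
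\]
By \eqref{aQ}, $|a(z,\zeta)|\le\frac12a(z,z)+C\Lambda Q(\zeta)$. By \eqref{Pt}, $|\int P_t\dv y|\le C_N\lambda^{-1/2}Q(y)^{1/2}\le Q(y)^{1/2}$. We have $\|y\|\le C$, $\|u\|_\infty\le C\eta$ and $\|u\cdot\nabla u\|_{H^1}\le C\eta^2$. So the two remaining terms are bounded by
\[
C\eta\|\nabla\zeta\|+C\|z\|\|\nabla u\|_4\|y\|_4+C\eta\big(\|\nabla\dot u\|+\|\dot u\|\|\nabla y\|\big)\le C\Lambda^6\big(1+\|\nabla z\|+\|\nabla\zeta\|\big).
\]
Since $\|\nabla\cdot\|^2\le\Lambda Q(\cdot)$, Young's inequality gives
\begin{equation}\label{star}
\ddt\int\rho|z-\zeta|^2+cQ(z)\le C\Lambda Q(\zeta)+C\Lambda^{13}.
\end{equation}
Put $b(t)=\Lambda^{13}+Q(z(t))$. Integrating \eqref{star} with $\zeta=z(s)$, we obtain
\begin{equation}\label{hole}
\|z(t)-z(s)\|^2+\int_s^tb\dd\tau\le C_1\Lambda(t-s)\,b(s),\qquad t_1\le s\le t\le T,
\end{equation}
where $C_1\ge1$ depends only on $M$, $W$ and $P$. We now fix
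\[
\delta_1=\min\{\delta_0,1/C_1\},\qquad\sigma=(C_1\Lambda)^{-1},
\]
so that $c/\Lambda\le\alpha\le\sigma/2$.

Fix $t\in[t_0,T]$. For $0<h\le h_0=t_0/2$ let $\mathcal B(h)=\int_{t-h}^tb\dd\tau$; note that $t-h_0\ge t_1$. Inequality \eqref{star} with $\zeta=0$ gives $\mathcal B(h_0)\le C\Lambda^{13}$. Inequality \eqref{hole} gives $\sigma\mathcal B(h)\le h\mathcal B'(h)$. Thus $h^{-\sigma}\mathcal B(h)$ is nondecreasing, and
\[
\mathcal B(h)\le C\Lambda^{13}h^\sigma .
\]
Let $h_j=2^{-j}h_0$, and choose $s_j\in[t-h_j,t]$ with $b(s_j)\le\mathcal B(h_j)/h_j$. By \eqref{hole} and the definition of $b$,
\[
\|z(t)-z(s_j)\|\le C\Lambda^7h_j^{\sigma/2},\qquad\|z(s_j)\|_{H^1}\le C\Lambda^7h_j^{(\sigma-1)/2}.
\]
Interpolation gives
\[
\|z(s_{j+1})-z(s_j)\|_q\le C\Lambda^7h_j^{(\sigma-\alpha)/2}\le C\Lambda^72^{-j\sigma/4}.
\]
Also $\|z(s_0)\|_q\le C\Lambda^7$ and $z(s_j)\to z(t)$. Summing in $j$, we find $\|z(t)\|_q\le C\Lambda^7/\sigma\le C\Lambda^8$. Since $\|u\cdot\nabla u\|_q\le C\Lambda^4$, the first bound in \eqref{Lq} follows. The second follows from \eqref{E2}.
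\end{proof}

\begin{lemma}\label{l5}
There is $K_0$, depending only on $M$, $W$ and $P$, such that if $K\ge K_0$, then $\|Du\|_\infty\le K/2$ on $[t_0,T]$.
\end{lemma}
\begin{proof}
By \eqref{Lq}, $\|G\|_\infty\le C_K$. Hence
\begin{equation}\label{divsmall}
\|\dv u\|_\infty\le C_K\lambda^{-1}\le1\qquad\text{on }[t_0,T].
\end{equation}
Suppose that $\alpha^{-1}\|\nabla g\|_q\le CK^k$ for some $k\ge1$ depending only on $p$ and $r$. Taking $\ell=K^{-k/\alpha}$ in \eqref{BW} and using $\alpha^{-1}\le C\Lambda$, we get
\begin{equation}\label{sup}
\|g\|_\infty\le C+C(\Lambda\ln K)^{1/2}\|g\|_{H^1}.
\end{equation}

\emph{Case} (I). Take $g=(1+|D^du|^2)^{p/4}$. It is admissible by \eqref{Lq}, since $|\nabla g|\le CK^{p/2}|\nabla^2u|$. Lemma \ref{l1} gives $\eta+\|f\|\le C$, and in particular $\|g\|\le C$. By \eqref{W} and \eqref{E1}, $\|\nabla g\|^2\le CJ\le C$. So \eqref{sup} gives
\[
\|D^du\|_\infty\le C(K^{r-2}\ln K)^{1/p}.
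\]
This is $o(K)$ as $K\to\infty$, because $r-2<p$.

\emph{Case} (II). Take $g=Du$. By \eqref{thin} and \eqref{sup},
\[
\|Du\|_\infty\le C(\varepsilon)K^{(2-p)(\frac32+\varepsilon)}(\ln K)^{1/2}.
\]
Since $\frac32(2-p)<1$, this is $o(K)$ for a suitable $\varepsilon=\varepsilon(p)$.

In both cases the constants are independent of $K$. Together with \eqref{divsmall}, this proves the lemma.
\end{proof}

It remains to estimate the density.

\begin{lemma}\label{l6}
For $t_0\le t\le T$,
\begin{equation}\label{osc}
\omega(t)\le\omega(t_0)e^{-\kappa(t-t_0)/\lambda}+C_N\lambda^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The function $\phi=\ln\rho$ satisfies
\begin{equation}\label{phi}
\phi_t+u\cdot\nabla\phi=-\lambda^{-1}(G+P-\langle P\rangle).
\end{equation}
Its spatial maximum and minimum are Lipschitz in $t$. For almost every $t$, their derivatives equal $\phi_t$ at extremal points, where $\nabla\phi=0$. Since $P(\max\rho)-P(\min\rho)\ge\kappa\omega$, estimate \eqref{E2} gives
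\[
\omega'+\frac\kappa\lambda\omega\le\frac2\lambda\|G\|_\infty\le\frac{C_K}\lambda\|f\|_q+\frac{C_N}{\lambda^2}.
\]
By \eqref{refined}, the integral of $\|f\|_q$ over any interval of length at most $\lambda$ is bounded by $C_K$. Hence $\int_{t_0}^te^{-\kappa(t-\tau)/\lambda}\|f\|_q\dd\tau\le C_K$, and \eqref{osc} follows.
\end{proof}

\begin{lemma}\label{l7}
There is $N_K$, depending on $K$ but not on $N$, such that $\|\nabla\rho\|_q\le N_K$ on $[t_0,T]$.
\end{lemma}
\begin{proof}
Let $y=(\int\rho|\nabla\phi|^q)^{1/q}$, which is comparable to $\|\nabla\rho\|_q$. Differentiating \eqref{phi} gives
\[
(\partial_t+u\cdot\nabla)\partial_k\phi+\partial_ku\cdot\nabla\phi+\lambda^{-1}\rho P'(\rho)\partial_k\phi=-\lambda^{-1}\partial_kG .
\]
Multiply by $\rho|\nabla\phi|^{q-2}\partial_k\phi$, sum in $k$ and integrate. Wherever $y\ge e$, we obtain
\begin{equation}\label{lny}
(\ln y)'\le-\frac\kappa\lambda+C\|\nabla u\|_\infty+\frac C\lambda\|\nabla G\|_q .
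\end{equation}

To estimate $\|\nabla u\|_\infty$ we linearize the stress at zero. With $\Sigma=S(Du)-A(0)Du$, equation \eqref{mom} becomes
\[
\dv(A(0)Du)+\nabla G=f-\dv\Sigma .
\]
We regard this as a Stokes system with constant coefficients and prescribed divergence. By \eqref{W} it is uniquely solvable on each nonzero Fourier mode. Hence
\[
\nabla u=\mathcal T_1\dv u+\mathcal T_2(-\Delta)^{-1/2}(f-\dv\Sigma),
\]
where $\mathcal T_1$ and $\mathcal T_2$ are smooth homogeneous multipliers of degree zero that depend only on $A(0)$. Insert $\dv u=\lambda^{-1}(G+P-\langle P\rangle)$ and use $W^{1,q}\subset L^\infty$:
\begin{equation}\label{lip0}
\|\nabla u\|_\infty\le\lambda^{-1}\|\mathcal T_1(P-\langle P\rangle)\|_\infty+C_K\big(\lambda^{-1}\|\nabla G\|_q+\|f\|_q+\|\nabla\Sigma\|_q\big).
\end{equation}
We have $\|\nabla\Sigma\|_q\le C_K\|Du\|_\infty\|\nabla^2u\|_q\le C_K\|\nabla^2u\|_q^2$. By \eqref{E2} and the bound $\|f\|_q\le C_K$ from \eqref{Lq},
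\begin{equation}\label{lip1}
\|\nabla\Sigma\|_q+\lambda^{-1}\|\nabla G\|_q\le C_K\|f\|_q+C_N\lambda^{-2}.
\end{equation}
Next, $\|P-\langle P\rangle\|_\infty\le C\omega\le C$. By \eqref{BKM}, then by \eqref{osc} and $y\le CN$,
\begin{equation}\label{lip2}
\begin{aligned}
\|\mathcal T_1(P-\langle P\rangle)\|_\infty&\le C_K\,\omega\ln(e+y/\omega)\le C_K\,\omega^{1/2}\ln(e+y)\\
&\le C_Ke^{-\kappa t/(2\lambda)}\ln(e+y)+C_N\lambda^{-1/2}.
\end{aligned}
\end{equation}
Combining \eqref{lny}--\eqref{lip2}, we find that wherever $y\ge e$,
\[
(\ln y)'\le-\frac\kappa\lambda+C_N\lambda^{-3/2}+C_K\|f\|_q+\frac{C_K}\lambda e^{-\kappa t/(2\lambda)}\ln y .
\]

Let $y_*=\max\{e,y(t_0)\}$, so that $y_*\le C$ by \eqref{layer}. Consider an interval that starts at a time $s\ge t_0$ with $y(s)=y_*$ and on which $y\ge y_*$. For $t$ in this interval, \eqref{refined} gives
\[
\ln y(t)\le C_K+\Big(C_N\lambda^{-3/2}-\frac\kappa\lambda\Big)(t-s)+\frac{C_K}\lambda\int_s^te^{-\kappa\tau/(2\lambda)}\ln y\dd\tau .
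\]
The middle term is nonpositive for large $\lambda$, and $\lambda^{-1}\int_0^\infty e^{-\kappa\tau/(2\lambda)}\dd\tau=2/\kappa$. Gronwall's inequality gives $\ln y(t)\le C_K$, with $C_K$ independent of $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemma \ref{llayer}, on $[0,t_0]$ we have $\|Du\|_\infty+\|\nabla\rho\|_3\le C_2$ and $\omega\le\omega(0)+C_2\lambda^{-1/2}$, where $C_2\ge1$ depends only on $M$, $W$ and $P$. Fix $K=\max\{K_0,2C_2\}$. This determines $q$ and, in case (II), $\delta=\delta(K)$. Then fix $N=2\max\{N_K,C_2\}$. Finally choose $\lambda_*$ above the finitely many thresholds used in Lemmas \ref{elliptic} and \ref{l1}--\ref{l7}, and so large that $C_2\lambda^{-1/2}+C_N\lambda^{-1}\le\frac12\lambda^{-1/4}$ for $\lambda\ge\lambda_*$. Then \eqref{imp} holds on $[0,t_0]$ by these choices, and on $[t_0,T]$ by Lemmas \ref{l5}--\ref{l7}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}
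Fix $K$, $N$, $q$, $\delta$ and $\lambda_*$ as above. All constants now depend only on $M$, $W$ and $P$.

\begin{proof}[Proof of Theorem \ref{t1}]
The bounds \eqref{imp} hold on $[0,t_0]$, and the quantities in them are continuous in time. By Proposition \ref{prop} they hold on $[0,T^*)$. Lemmas \ref{llayer}, \ref{l2} and \ref{l4} then give \eqref{unif} on $[0,T^*)$. By Lemma \ref{local}, $T^*=\infty$ and the solution is unique.

To prove \eqref{decay}, let $E=\int(\frac12\rho|u|^2+H(\rho))$. It is comparable to $\|u\|^2+\|\rho-\bar\rho\|^2$. By \eqref{energy} and \eqref{ell},
\[
E'+c\|\nabla u\|^2+\lambda\|\dv u\|^2\le0 .
\]
Let $\psi=\nabla\Delta^{-1}(\rho-\bar\rho)$ and $X=\int\rho u\cdot\psi$, so that $|X|\le CE$. From \eqref{sys},
\begin{align*}
X'={}&\int(P-P(\bar\rho))(\rho-\bar\rho)-\lambda\int(\rho-\bar\rho)\dv u\\
&+\int\big(\rho u\otimes u-S(Du)\big):\nabla\psi-\int\rho u\cdot\nabla\Delta^{-1}\dv(\rho u).
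\end{align*}
By \eqref{unif}, $|u|\le C$ and $|S(Du)|\le C|Du|$. Therefore
\[
X'\ge c\|\rho-\bar\rho\|^2-C\lambda^2\|\dv u\|^2-C\|\nabla u\|^2 .
\]
For a small $\varepsilon>0$ independent of $\lambda$, the function $\tilde E=E-\varepsilon\lambda^{-1}X$ is comparable to $E$ and satisfies $\tilde E'\le-c\lambda^{-1}\tilde E$. Thus $\|u\|+\|\rho-\bar\rho\|\le Ce^{-ct/\lambda}$. Since $q>2$, interpolation with \eqref{unif} gives \eqref{decay}.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}
We pass to the limit by compactness and then identify the limit by uniqueness.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $U^\lambda=u^\lambda-w^\lambda$ and fix $T<\infty$. By \eqref{unif} and \eqref{w}, $(\rho^\lambda,U^\lambda)$ is bounded in $L^\infty(0,\infty;W^{1,q}\times W^{2,q})$, and $\rho^\lambda_t$ is bounded in $L^\infty(0,\infty;L^q)$. By \eqref{layer}, \eqref{basic} and \eqref{w}, $U^\lambda_t$ is bounded in $L^2(0,T;H^1)$. By the Arzel\`a--Ascoli theorem, every sequence $\lambda\to\infty$ has a subsequence along which, for all $T$,
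\begin{equation}\label{loc}
\rho^\lambda\to\varrho\ \text{ in }C([0,T];C^0),\qquad U^\lambda\to v\ \text{ in }C([0,T];C^1),\qquad U_t^\lambda\rightharpoonup v_t\ \text{ in }L^2(0,T;H^1).
\end{equation}
The limit satisfies \eqref{class}, $\varrho\ge c$ and $(\varrho,v)|_{t=0}=(\rho_0,v_0)$.

By \eqref{w}, $w^\lambda(t)$ is bounded in $C^1$ and tends to zero there for each $t>0$. By \eqref{energy}, $\int_0^\infty\|\dv u^\lambda\|^2\dd t\le C\lambda^{-1}$, so $\dv v=0$. Moreover
\[
\int_0^\infty\|(\rho^\lambda-\rho_0)w_t^\lambda\|\dd t\le C\int_0^\infty\lambda te^{-c\lambda t}\dd t\le C\lambda^{-1}.
\]
We may therefore pass to the limit in the continuity equation, and in \eqref{Ueq} tested with divergence-free fields. This shows that $(\varrho,v)$ solves \eqref{inc} for some pressure $\pi$.

Let $(\varrho_i,v_i)$, $i=1,2$, be two solutions in the class \eqref{class} with $\inf\varrho_i>0$. Put $d=\varrho_1-\varrho_2$, $y=v_1-v_2$ and $\dot v_2=\partial_tv_2+v_2\cdot\nabla v_2$. Then
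\begin{gather*}
d_t+v_1\cdot\nabla d=-y\cdot\nabla\varrho_2,\\
\varrho_1(y_t+v_1\cdot\nabla y)-\dv\big(S(Dv_1)-S(Dv_2)\big)+\nabla(\pi_1-\pi_2)=-\varrho_1y\cdot\nabla v_2-d\,\dot v_2 .
\end{gather*}
The matrices $Dv_i$ are bounded and traceless, so $(S(Dv_1)-S(Dv_2)):Dy\ge c|Dy|^2$. Using $H^1\subset L^{2q/(q-2)}$, we obtain, with constants depending on the two solutions,
\[
\ddt\Big(\|d\|^2+\int\varrho_1|y|^2\Big)+c\|\nabla y\|^2\le C\|y\|^2+C\big(\|\nabla\varrho_2\|_q+\|\dot v_2\|_q\big)\|d\|\|y\|_{H^1}.
\]
Since $\dot v_2\in L^2(0,T;L^q)$, Gronwall's inequality gives $d=0$ and $y=0$. Hence the limit is unique, and \eqref{loc} holds for the whole family.

Finally, \eqref{unif} and \eqref{loc} give $\|v(t)\|\le Ce^{-ct}$. Together with \eqref{unif} and \eqref{w}, this yields
\[
\sup_{t\ge T}\|U^\lambda-v\|\le C(e^{-cT}+\lambda^{-1}).
\]
By interpolation with the bound in $W^{2,q}$, there is $\theta>0$ such that $\sup_{t\ge T}\|U^\lambda-v\|_{W^{1,\infty}}\le C(e^{-cT}+\lambda^{-1})^\theta$. Combine this with \eqref{loc}, and let first $\lambda$ and then $T$ tend to infinity. This proves \eqref{conv}.
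\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AF} A. Abbatiello and E. Feireisl, On the exponential decay to an equilibrium for non-Newtonian compressible fluids, arXiv:2612.09255.
\bibitem{AFN} A. Abbatiello, E. Feireisl and A. Novotn\'y, Generalized solutions to models of compressible viscous fluids, Discrete Contin. Dyn. Syst. 41 (2021).
\bibitem{AAH} H. Al Baba, B. Al Taki and A. Hussein, Remark on the local well-posedness of compressible non-Newtonian fluids with initial vacuum, arXiv:2305.18564.
\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, On regularity of weak solutions to linear parabolic systems with measurable coefficients, J. Math. Pures Appl. 121 (2019).
\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984).
\bibitem{BB} D. Bresch and C. Burtea, Extension of the Hoff solutions framework to cover Navier--Stokes equations for a compressible fluid with anisotropic viscous-stress tensor, arXiv:2109.06498.
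\bibitem{BJ} D. Bresch and P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, Ann. of Math. 188 (2018).
\bibitem{BW} H. Brezis and S. Wainger, A note on limiting cases of Sobolev embeddings and convolution inequalities, Comm. Partial Differential Equations 5 (1980).
\bibitem{DM17} R. Danchin and P. B. Mucha, Compressible Navier--Stokes system: large solutions and incompressible limit, Adv. Math. 320 (2017).
\bibitem{DM19} R. Danchin and P. B. Mucha, From compressible to incompressible inhomogeneous flows in the case of large data, Tunis. J. Math. 1 (2019).
\bibitem{DM23} R. Danchin and P. B. Mucha, Compressible Navier--Stokes equations with ripped density, Comm. Pure Appl. Math. 76 (2023).
\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type, Mem. Amer. Math. Soc. 166 (2003).
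\bibitem{FZ} L. Fang and A. Zang, Global existence of strong solutions to the Cauchy problem for a one-dimensional compressible non-Newtonian fluid, J. Math. Fluid Mech. 25 (2023).
\bibitem{FLM} E. Feireisl, X. Liao and J. M\'alek, Global weak solutions to a class of non-Newtonian compressible fluids, Math. Methods Appl. Sci. 38 (2015).
\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001).
\bibitem{FS} J. Frehse and G. A. Seregin, Full regularity for a class of degenerated parabolic systems in two spatial variables, Manuscripta Math. 99 (1999).
\bibitem{Full} Global existence and incompressible limit of strong solutions for two-dimensional full compressible Navier--Stokes equations with large bulk viscosity and large initial data, preprint, arXiv:2612.35437.
\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995).
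\bibitem{KMN} M. Kalousek, V. M\'acha and \v S. Ne\v casov\'a, Local-in-time existence of strong solutions to a class of the compressible non-Newtonian Navier--Stokes equations, Math. Ann. 384 (2022); arXiv:2012.01795.
\bibitem{Ka} P. Kaplick\'y, Regularity of flows of a non-Newtonian fluid subject to Dirichlet boundary conditions, Z. Anal. Anwendungen 24 (2005).
\bibitem{KMS} P. Kaplick\'y, J. M\'alek and J. Star\'a, Global-in-time H\"older continuity of the velocity gradients for fluids with shear-dependent viscosities, NoDEA Nonlinear Differential Equations Appl. 9 (2002).
\bibitem{Lad} O. A. Ladyzhenskaya, On some new equations describing dynamics of incompressible fluids and on global solvability of boundary value problems to these equations, Trudy Mat. Inst. Steklov. 102 (1967).
\bibitem{LX} Q. Lei and C. Xiong, Global existence and incompressible limit for compressible Navier--Stokes equations with large bulk viscosity coefficient and large initial data, arXiv:2507.01432.
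\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.
\bibitem{Ma99} A. E. Mamontov, Global solvability of the multidimensional Navier--Stokes equations of a compressible fluid with nonlinear viscosity I, II, Siberian Math. J. 40 (1999).
\bibitem{Ma00} A. E. Mamontov, Global regularity estimates for multidimensional equations of compressible non-Newtonian fluids, Math. Notes 68 (2000).
\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980).
\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{NS} J. Ne\v cas and V. \v Sver\'ak, On regularity of solutions of nonlinear parabolic systems, Ann. Scuola Norm. Sup. Pisa 18 (1991).
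\bibitem{PS} J. Pr\"uss and G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.
\bibitem{VK} V. A. Vaigant and A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, Siberian Math. J. 36 (1995).
\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, Manuscripta Math. 5 (1971).
\end{thebibliography}
\end{document}
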